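# Cohomology annihilators, conductors and multiplier ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esentepe proved that the cohomology annihilator of a reduced complete Gorenstein local ring of dimension one is its conductor. We prove this equality for every one-dimensional Cohen–Macaulay local ring, reduced or not, and show that the same ideal is the annihilator of the singularity category. The inclusion into the conductor holds for every Noetherian ring. In dimension $d$ we sharpen it to a bound which, for Gorenstein singularities in characteristic zero, is the multiplier ideal $\mathcal J(\mathfrak m^{d-1})$. This bound is attained in every dimension: it determines the cohomology annihilators of Gorenstein cones over flag varieties and of sufficiently ample cones over Calabi–Yau manifolds.

## 1. Introduction

Throughout, $R$ is a commutative Noetherian ring, $Q(R)$ is its total quotient ring, and $\overline R$ is the integral closure of $R$ in $Q(R)$. The conductor is $\mathfrak c(R)=\{x\in R: x\overline R\subseteq R\}$. Following Iyengar and Takahashi [IT], put

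$$\operatorname{ca}^n(R)=\bigcap_{M,N\in\operatorname{mod}R}\operatorname{ann}_R\operatorname{Ext}^n_R(M,N),\qquad \operatorname{ca}(R)=\bigcup_n\operatorname{ca}^n(R).$$

Let $\mathfrak a(R)$ be the ideal of elements acting as zero on every object of the singularity category $D_{sg}(R)=D^b(\operatorname{mod}R)/\operatorname{perf}R$. One has

$$\operatorname{ca}^1(R)\subseteq\operatorname{ca}^2(R)\subseteq\cdots\subseteq\operatorname{ca}(R)\subseteq\mathfrak a(R);$$

see [L]. For the last inclusion, an element of $\operatorname{ca}^{n+1}(R)$ kills $\operatorname{Ext}^1_R(\Omega^nM,\Omega^{n+1}M)$, so its action on the syzygy $\Omega^nM$ factors through a projective module. Every object of $D_{sg}(R)$ is isomorphic to a shift of such a syzygy.

### Previous results

Wang [Wa] proved $\mathfrak c(R)\subseteq\operatorname{ca}^2(R)$ for reduced complete local rings of dimension one. Esentepe proved the equality $\operatorname{ca}(R)=\mathfrak c(R)$ for one-dimensional analytically unramified local rings in the following cases:

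* $R$ is Gorenstein [E1, Theorems 4.3 and 5.10];
* $R$ is complete and almost Gorenstein [E2];
* $R=k[[t^n,t^{sn+1},\dots,t^{sn+n-1}]]$ [E3].

He asks in [E3, Question 1.1] whether the equality extends to other one-dimensional Cohen–Macaulay local rings. The difficulty is that, over a non-Gorenstein ring, annihilators can grow on passing to syzygies.

In higher dimension the radical of $\operatorname{ca}(R)$ is known under mild hypotheses [IT, K], and Jacobian ideals and Noether differents give lower bounds [Wa, IT, BF]. The ideal itself is known only in special cases, such as the double branched covers of reduced plane curves and the other examples in [E1].

### New results

**Theorem A.** *Suppose every maximal ideal of $R$ has height one. Let $H$ be the largest ideal of finite length, let $V$ be the normalization of $R_{\rm red}$, and put $\mathfrak t=\{\varphi(1):\varphi\in\operatorname{Hom}_R(V,R)\}$. Then*

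$$\mathfrak t\subseteq\operatorname{ca}^2(R)\subseteq\operatorname{ca}(R)\subseteq\mathfrak a(R)\subseteq\mathfrak t+H.$$

*All these ideals are equal if $H$ is semisimple, for instance if $R$ is a Buchsbaum local ring. If $R$ is Cohen–Macaulay, then*

$$\operatorname{ca}^2(R)=\operatorname{ca}(R)=\mathfrak a(R)=\mathfrak c(R).$$

This answers Esentepe's question completely. The ring need not be Gorenstein, reduced, complete or local, and its normalization need not be finite.

Call a proper morphism $Y\to\operatorname{Spec}R$ a *modification* if it becomes an isomorphism after base change to $Q(R)$. The blow-up of an ideal containing a nonzerodivisor is an example.

**Theorem B.** *Let $R$ be any Noetherian ring, $x\in\mathfrak a(R)$, and $\pi:Y\to\operatorname{Spec}R$ a modification.*

1. *Multiplication by $x$ on $R$ factors through $R\to\mathbf R\Gamma(Y,\mathcal O_Y)$ in $D(R)$. Consequently $\operatorname{ca}(R)\subseteq\mathfrak a(R)\subseteq\mathfrak c(R)$.*
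2. *Suppose $(R,\mathfrak m)$ is local, $\pi$ is projective, and $\mathfrak m\mathcal O_Y=\mathcal O_Y(-E)$ for an effective Cartier divisor $E$. Then for every $i\ge1$, the element $x$ kills the kernel of*
$$H^i_{\mathfrak m}(R)\longrightarrow H^i_{\mathfrak m}\big(\mathbf R\Gamma(Y,\mathcal O_Y((i-1)E))\big).$$

For a $d$-dimensional Gorenstein local domain essentially of finite type over a field of characteristic zero, part (2) gives

$$\operatorname{ca}(R)\subseteq\mathcal J(\mathfrak m^{d-1})$$

(Corollary 4.1). When $d=1$ the right side is the conductor. The next theorem gives cases of equality in every dimension.

**Theorem C.** *Let $X\subseteq\mathbb P^N_{\mathbb C}$ be a smooth connected projective variety of dimension $d-1\ge1$. Suppose its homogeneous coordinate ring $A$ is normal and Gorenstein, with $\omega_A\cong A(a)$. Let $(R,\mathfrak m)$ be the localization of $A$ at the irrelevant ideal, or the completion of this localization. Then $\mathfrak a(R)\subseteq\mathfrak m^{a+d}$. Moreover,*

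$$\operatorname{ca}(R)=\mathfrak a(R)=\mathfrak m^{a+d}$$

*in each of the following cases.*

1. *$X=G/P$ is a flag variety, embedded by the complete linear system of an ample line bundle $L$ with $\omega_X\cong L^{a}$.*
2. *$\omega_X\cong\mathcal O_X$, $H^i(X,\mathcal O_X)=0$ for $0<i<\dim X$, and $X$ is embedded by $|L^\ell|$ with $L$ very ample and $\ell\gg0$. Here $a=0$.*

For example:

| Cone | Cohomology annihilator |
|---|---|
| Plücker cone over $\operatorname{Gr}(k,n)$ | $\mathfrak m^{(k-1)(n-k-1)}$ |
| Segre cone over $\mathbb P^n\times\mathbb P^n$ | $\mathfrak m^{n}$ |
| $v$-th Veronese subring in $d$ variables, $v\mid d$ | $\mathfrak m^{d-d/v}$ |
| Elliptic curve, embedded as in (2) | $\mathfrak m^2$ |
| K3 surface, embedded as in (2) | $\mathfrak m^3$ |

## 2. The trace lemma

All our upper bounds come from the following lemma. Using the trace of a perfect complex to split $R\to\mathbf R\Gamma(Y,\mathcal O_Y)$ over a regular base is a known device; compare [Bh]. We apply it to a perfect complex through which $x$ factors, which avoids computing any syzygies.

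For a bounded complex $P$ of finitely generated projective modules, the supertrace $\operatorname{str}(f)=\sum_j(-1)^j\operatorname{tr}(f^j)$ on degree zero maps defines a chain map $\operatorname{Hom}_R(P,P)\to R$. In particular it is homotopy invariant. It commutes with localization, and $\operatorname{str}(fg)=\operatorname{str}(gf)$ for degree zero maps between two such complexes.

**Lemma 2.1.** *Let $W\subseteq R$ be multiplicatively closed, and put $K=W^{-1}R$. Let $M\in D^b(\operatorname{mod}R)$ satisfy $M\otimes_RK\cong K$ in $D(K)$. Suppose $x\cdot\mathrm{id}_M=0$ in $D_{sg}(R)$. Then there is a morphism*

$$\Phi:\mathbf R\!\operatorname{Hom}_R(M,M)\to R$$

*in $D(R)$ such that $\Phi(\mathrm{id}_M)$ and $x$ have the same image in $K$. If $W$ consists of nonzerodivisors, multiplication by $x$ on $R$ therefore factors through the homothety $R\to\mathbf R\!\operatorname{Hom}_R(M,M)$.*

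*Proof.* Represent $M$ by a bounded above complex $F$ of finitely generated projectives. A morphism vanishes in a Verdier quotient exactly when it factors through an object of the subcategory [N, Lemma 2.1.26]. So there are a bounded complex $P$ of finitely generated projectives and chain maps $\alpha:F\to P$ and $\beta:P\to F$ with $\beta\alpha$ homotopic to $x\cdot\mathrm{id}_F$. Let $\Phi$ be the chain map

$$\operatorname{Hom}_R(F,F)\xrightarrow{\ f\mapsto\alpha f\beta\ }\operatorname{Hom}_R(P,P)\xrightarrow{\ \operatorname{str}\ }R.$$

By hypothesis there are mutually inverse homotopy equivalences $\iota:K\to F\otimes K$ and $p:F\otimes K\to K$. Computing in $K$,

$$\Phi(\mathrm{id})=\operatorname{str}(\alpha\beta)=\operatorname{str}(\alpha\iota p\beta)=\operatorname{str}(p\beta\alpha\iota)=x.\qquad\blacksquare$$

## 3. Proof of Theorem A

Let $W$ be the complement of the union of the minimal primes, and put $K=W^{-1}R$. Every maximal ideal has height one, so every maximal ideal meets $W$, and the kernel of $R\to K$ is $H$.

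Let $T$ be the integral closure of $R/H$ in $K$, and let $N$ be the nilradical of $K$. Then $N\subseteq T$ and $K/N=Q(R_{\rm red})$. An element that is integral modulo nilpotents is integral, so $T/N=V$. By the Krull–Akizuki theorem, $V$ is a finite product of Dedekind domains.

**Step 1: $\mathfrak t\subseteq\operatorname{ca}^2(R)$.** This step extends Wang's inclusion. Let $\varphi\in\operatorname{Hom}_R(V,R)$. Let $L$ be a finitely generated module, presented by a map $\partial:F\to G$ of finite free modules, and put $M=\operatorname{im}\partial$.

The image $M'$ of $\partial_V:F\otimes V\to G\otimes V$ is a submodule of a finite free $V$-module, hence is projective over $V$. Choose a $V$-linear section $s:M'\to F\otimes V$ of $\partial_V$. For $m\in M\subseteq G$, the element $m\otimes1\in G\otimes V$ lies in $M'$. So we can define an $R$-linear map

$$\gamma:M\to F,\qquad \gamma(m)=(1_F\otimes\varphi)\big(s(m\otimes1)\big).$$

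Then

$$\partial\gamma(m)=(1_G\otimes\varphi)\big(\partial_Vs(m\otimes1)\big)=\varphi(1)m.$$

Thus multiplication by $\varphi(1)$ on $M$ factors through $F$. Hence $\varphi(1)$ kills $\operatorname{Ext}^1_R(M,-)\cong\operatorname{Ext}^2_R(L,-)$.

**Step 2: every $R$-linear map $\varphi:T\to R$ factors through $V$.** Since $N$ is a $K$-module, the ideal $\varphi(N)$ satisfies $w\varphi(N)=\varphi(N)$ for all $w\in W$. Every maximal ideal meets $W$, so Nakayama's lemma gives $\varphi(N)=0$.

**Step 3: $\mathfrak a(R)\subseteq\mathfrak t+H$.** Let $x\in\mathfrak a(R)$. The ring $T$ is the directed union of its module-finite $R$-subalgebras $S$, and each satisfies $S\otimes_RK=K$. Apply Lemma 2.1 to $M=S$ and take $H^0$. Composing with the map $S\to\operatorname{End}_R(S)$ given by multiplication, we obtain an $R$-linear map $\varphi_S:S\to R$.

The localization $W^{-1}\varphi_S:K\to K$ is $K$-linear and sends $1$ to $x$, so it is multiplication by $x$. Hence $xT\subseteq R/H$, and the map

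$$\mu:T\to R/H,\qquad t\mapsto xt,$$

lifts to $R$ on each $S$. The obstruction to lifting $\mu$ on all of $T$ is a class in $\operatorname{Ext}^1_R(T,H)$, and it restricts to zero in every $\operatorname{Ext}^1_R(S,H)$.

Write $(-)^\vee=\operatorname{Hom}_R(-,\bigoplus_{\mathfrak m}E_R(R/\mathfrak m))$, where the sum runs over the maximal ideals and $E_R$ denotes the injective hull. Since $H$ has finite length, $H\cong H^{\vee\vee}$, and so

$$\operatorname{Ext}^1_R(-,H)\cong\operatorname{Tor}_1^R(-,H^\vee)^\vee.$$

This functor takes directed colimits to inverse limits. The obstruction therefore vanishes, and $\mu$ lifts to a map $\varphi:T\to R$. By Step 2, $\varphi(1)\in\mathfrak t$. By construction, $x-\varphi(1)\in H$.

**Step 4: the equalities.** Suppose $z\in R$ is killed by a maximal ideal $\mathfrak m$. By lying over, $V/\mathfrak mV$ is a nonzero $R/\mathfrak m$-algebra. So there is an $R$-linear composite $V\to V/\mathfrak mV\to Rz$ sending $1$ to $z$. Thus $\mathfrak t$ contains the socle of $R$, and it contains $H$ when $H$ is semisimple.

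If $R$ is Cohen–Macaulay, then $H=0$, $K=Q(R)$ and $T=\overline R$. The $R$-linear maps $\overline R\to R$ are exactly the multiplications by elements of $\mathfrak c(R)$. Step 2 now gives $\mathfrak t=\mathfrak c(R)$. $\blacksquare$

The theorem gives new computations even for hypersurfaces.

**Corollary 3.1.** *Let $S$ be a two-dimensional regular local ring, $f$ a nonzero nonunit, and $g$ the product of the distinct prime factors of $f$. Then*

$$\operatorname{ca}(S/(f))=(f/g)\cdot\mathfrak c(S/(g)).$$

*Proof.* Put $R=S/(f)$. Every $R$-linear map $V\to R$ lands in $(0:_Rg)$, which is the image of the injection $S/(g)\to R$ given by multiplication by $f/g$. So $\mathfrak t$ is the image of $\mathfrak c(S/(g))$ under this injection. $\blacksquare$

## 4. Proof of Theorem B

### Part (1)

Put $M=\mathbf R\Gamma(Y,\mathcal O_Y)$. Properness gives $M\in D^b(\operatorname{mod}R)$, and flat base change gives $M\otimes Q(R)\cong Q(R)$.

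The product $M\otimes^{\mathbf L}_RM\to M$ is adjoint to a map $M\to\mathbf R\!\operatorname{Hom}_R(M,M)$, whose composite with the unit $R\to M$ is the homothety. Lemma 2.1 now gives the factorization.

For $s\in\overline R$, take $Y=\operatorname{Spec}R[s]$. We obtain an $R$-linear map $\varphi:R[s]\to R$ with $\varphi(1)=x$. Tensoring with $Q(R)$ shows that $\varphi$ is multiplication by $x$. So $xs\in R$, and therefore $x\in\mathfrak c(R)$.

### Part (2)

We twist the terms of a minimal resolution by multiples of $E$. Twists of this kind also appear in proofs of Briançon–Skoda theorems, such as [MMRS].

For a bounded below complex $C$ of coherent sheaves on $Y$, write $\mathbb H^j(C)=H^j_{\mathfrak m}(\mathbf R\Gamma(Y,C))$.

By Serre vanishing, choose an ample line bundle $L$ such that the sheaves

$$L\quad\text{and}\quad L\otimes\big(\mathcal O_Y(nE)/\mathcal O_Y\big)\qquad(1\le n\le i-1)$$

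have no higher cohomology. Put $M=\Gamma(Y,L)$. This is a finitely generated module. Its localization $M\otimes Q(R)$ is invertible over the semilocal ring $Q(R)$, hence free of rank one. So Lemma 2.1 applies to $M$.

Let $\varepsilon:F\to M$ be a minimal free resolution, and form the complex of sheaves

$$C=\operatorname{Hom}_R(F,R)\otimes_RL,\qquad C^j=F_j^*\otimes_RL\quad(j\ge0).$$

Its terms have no higher cohomology, so

$$\mathbf R\Gamma(Y,C)\cong\operatorname{Hom}_R(F,M)\cong\mathbf R\!\operatorname{Hom}_R(M,M).$$

The augmentation $\varepsilon$ is a global section of $C^0$ killed by the differential. It defines a chain map $\mathcal O_Y\to C$, and the induced composite $R\to\mathbf R\Gamma(Y,\mathcal O_Y)\to\mathbf R\Gamma(Y,C)$ is the homothety. By Lemma 2.1,

$$x\ \text{ kills the kernel of }\ H^i_{\mathfrak m}(R)\to\mathbb H^i(C).\tag{$*$}$$

Put $n_j=\max(i-1-j,0)$ and $\widetilde C^j=C^j(n_jE)$. Since $F$ is minimal, the differential of $C((i-1)E)$ maps $\widetilde C^j$ into

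$$\mathfrak m\cdot C^{j+1}(n_jE)=C^{j+1}((n_j-1)E)\subseteq\widetilde C^{j+1}.$$

So $C\subseteq\widetilde C\subseteq C((i-1)E)$ are inclusions of complexes. Since $n_0=i-1$, twisting $\varepsilon$ gives a commutative square

$$\begin{array}{ccc}\mathcal O_Y&\longrightarrow&C\\ \downarrow&&\downarrow\\ \mathcal O_Y((i-1)E)&\longrightarrow&\widetilde C.\end{array}$$

The quotient $\widetilde C/C$ is concentrated in degrees $0,\dots,i-2$, and is zero if $i=1$. Its terms are killed by a power of $\mathfrak m$ and, by the choice of $L$, have no higher cohomology. Hence $\mathbf R\Gamma(Y,\widetilde C/C)$ is represented by a complex of finite length modules in degrees $0,\dots,i-2$. It follows that $\mathbb H^{i-1}(\widetilde C/C)=0$, so $\mathbb H^i(C)\to\mathbb H^i(\widetilde C)$ is injective.

Now suppose $\eta\in H^i_{\mathfrak m}(R)$ maps to zero in $\mathbb H^i(\mathcal O_Y((i-1)E))$. By the square it maps to zero in $\mathbb H^i(\widetilde C)$, and hence in $\mathbb H^i(C)$. By $(*)$, $x\eta=0$. $\blacksquare$

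### Consequences

**Corollary 4.1.** *Let $(R,\mathfrak m)$ be a local domain of dimension $d\ge1$, essentially of finite type over a field of characteristic zero. Let $Y\to\operatorname{Spec}R$ be a projective log resolution of $\mathfrak m$, with $\mathfrak m\mathcal O_Y=\mathcal O_Y(-E)$. Then*

$$\mathfrak a(R)\,\omega_R\subseteq\Gamma\big(Y,\omega_Y(-(d-1)E)\big),\qquad \mathfrak a(R)\,H^i_{\mathfrak m}(R)=0\quad(i<d).$$

*In particular, if $R$ is Gorenstein then $\operatorname{ca}(R)\subseteq\mathcal J(\mathfrak m^{d-1})$, where this ideal is defined by $\mathcal J(\mathfrak m^{d-1})\,\omega_R=\Gamma(Y,\omega_Y(-(d-1)E))$.*

For normal $R$, this is the usual multiplier ideal.

*Proof.* By local duality and Grothendieck duality, the map in Theorem B(2) with $i=d$ is Matlis dual to the inclusion $\Gamma(Y,\omega_Y(-(d-1)E))\to\omega_R$. The kernel of the former and the cokernel of the latter therefore have the same annihilator. This proves the first assertion.

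For $i<d$, the module $H^i_{\mathfrak m}(\mathbf R\Gamma(Y,\mathcal O_Y))$ is Matlis dual to $H^{d-i}(Y,\omega_Y)$, which is zero by Grauert–Riemenschneider vanishing. The second assertion follows from Theorem B(1). $\blacksquare$

Cohomology annihilators are also uniform Briançon–Skoda multipliers, in any characteristic.

**Corollary 4.2.** *Let $J$ be an ideal of a Noetherian ring $R$ that is generated by $n$ elements and contains a nonzerodivisor. Then $\mathfrak a(R)\,\overline{J^{n+k-1}}\subseteq J^k$ for all $k\ge1$.*

*Proof.* Let $Y$ be the blow-up of the integral closure $\overline{J^{n+k-1}}$. Let $P$ be the Buchsbaum–Eisenbud complex for the $k$-th power of the given generators. It is a finite free complex in nonnegative homological degrees, with $P_0=R$ and $H_0(P)=R/J^k$.

The Main Theorem of [MMRS] states that $\overline{J^{n+k-1}}$ maps to zero in $H_0(P\otimes^{\mathbf L}\mathbf R\Gamma(Y,\mathcal O_Y))$. By Theorem B(1), multiplication by any $x\in\mathfrak a(R)$ on $H_0(P)$ factors through the natural map to this module. $\blacksquare$

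## 5. Proof of Theorem C

### The upper bound

Let $\mathfrak n$ be the irrelevant ideal of $A$, and let $Y$ be its blow-up. Then $Y$ is the total space of $\mathcal O_X(-1)$, the divisor $E$ is the zero section, and $U=Y\setminus E$ is the punctured cone. For $j\ge0$, restriction to $U$ is the inclusion

$$H^q(Y,\mathcal O_Y(jE))=\bigoplus_{n\ge-j}H^q(X,\mathcal O_X(n))\ \subseteq\ \bigoplus_{n\in\mathbb Z}H^q(X,\mathcal O_X(n))=H^q(U,\mathcal O_U).$$

Since $d\ge2$, we have $H^d_{\mathfrak n}(A)=H^{d-1}(U,\mathcal O_U)$. The long exact sequence of cohomology with supports in $E$ then shows that the kernel of

$$H^d_{\mathfrak n}(A)\to H^d_E(Y,\mathcal O_Y((d-1)E))=H^d_{\mathfrak n}\big(\mathbf R\Gamma(Y,\mathcal O_Y((d-1)E))\big)$$

is $H^d_{\mathfrak n}(A)_{\ge1-d}$.

By graded local duality, $H^d_{\mathfrak n}(A)$ is the graded dual of $A(a)$. In particular its degree $n$ part is dual to $A_{a-n}$. So the kernel is the Matlis dual of $A/\mathfrak n^{a+d}$, and its annihilator is $\mathfrak n^{a+d}$. These local cohomology modules are unchanged by the flat base change $A\to R$. Theorem B(2) gives $\mathfrak a(R)\subseteq\mathfrak m^{a+d}$.

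### The lower bound

Let $\sigma$ be a homogeneous generator of $\omega_A=\Gamma(U,\Omega_U^d)$. It has degree $-a$. Define

$$w:\textstyle\bigwedge^dA_1\to A_{a+d},\qquad \mathrm d\theta_1\wedge\dots\wedge\mathrm d\theta_d=w(\theta_1,\dots,\theta_d)\,\sigma.$$

The next lemma is the known Noether different argument [Wa, IT, BF]. We include a proof of the form we need.

**Lemma 5.1.** *The map $w$ is nonzero, and its image lies in $\operatorname{ca}^{d+1}(R)$.*

*Proof.* Systems of parameters are Zariski dense in $A_1^{\,d}$, so their values under $w$ span the image. Fix such a system $\theta$ and put $Z=\mathbb C[\theta_1,\dots,\theta_d]$. Since $A$ is Gorenstein, it is finite free over $Z$, and $\operatorname{Hom}_Z(A,Z)$ is a free $A$-module on one generator $\tau$.

Choose $Z$-bases $(e_i)$ and $(e_i^*)$ of $A$ that are dual under the pairing $(r,s)\mapsto\tau(rs)$. Put $\delta=\sum e_ie_i^*$. For $r\in A$, expanding in these bases gives

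$$\sum re_i\otimes e_i^*=\sum e_i\otimes e_i^*r\ \text{ in }A\otimes_ZA,\qquad \operatorname{Tr}_{A/Z}(r)=\tau(\delta r).$$

Let $Z'$ be the localization or completion of $Z$ at the origin, chosen so that $R=A\otimes_ZZ'$. A maximal Cohen–Macaulay $R$-module $M$ is free over $Z'$, so $R\otimes_{Z'}M$ is free over $R$. By the first identity, the map

$$M\to R\otimes_{Z'}M,\qquad m\mapsto\sum e_i\otimes e_i^*m,$$

is $R$-linear. Its composite with the multiplication map to $M$ is $\delta\cdot\mathrm{id}_M$. All $d$-th syzygies are maximal Cohen–Macaulay or zero, so $\delta\in\operatorname{ca}^{d+1}(R)$.

By the second identity, $\delta$ generates the Dedekind different of $A/Z$. In characteristic zero, at a height one prime of $A$ with ramification index $e$, both the different and the Jacobian $w(\theta)$ vanish to order exactly $e-1$. Since $A$ is normal, $w(\theta)$ is a unit multiple of $\delta$. In particular it is nonzero. $\blacksquare$

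Since $A_{a+d}$ generates $\mathfrak m^{a+d}$, it remains to prove that $w$ is surjective in the two cases.

**Case (1).** Take $G$ semisimple and simply connected. By the Borel–Weil–Bott theorem, $H^0(X,L^n)$ is an irreducible $G$-module for every $n\ge0$, and powers of $L$ have no intermediate cohomology. So the section ring of $L$ is generated in degree one and equals $A$. It is normal and Cohen–Macaulay, and it is Gorenstein because $\omega_X\cong L^a$.

The group $G$ has no nontrivial characters, so it fixes $\sigma$. Thus $w$ is a nonzero equivariant map to the irreducible module $A_{a+d}$, and is surjective.

**Case (2).** For $\ell\gg0$, the section ring of $L^\ell$ is generated in degree one and equals $A$. It is normal. It is Gorenstein with $a=0$, by the hypotheses, Serre vanishing and Serre duality.

For sections $s_1,\dots,s_d$ of any line bundle $\mathcal L$ on $X$, the expression

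$$\operatorname{Wr}(s_1,\dots,s_d)=\sum_i(-1)^{i-1}s_i\,\mathrm ds_1\wedge\dots\wedge\widehat{\mathrm ds_i}\wedge\dots\wedge\mathrm ds_d,$$

computed in local trivializations, defines a section of $\omega_X\otimes\mathcal L^d$. If $z$ is a fibre coordinate on the cone, then

$$\mathrm d(zs_1)\wedge\dots\wedge\mathrm d(zs_d)=z^{d-1}\,\mathrm dz\wedge\operatorname{Wr}(s_1,\dots,s_d).$$

So $w$ is identified with $\operatorname{Wr}$ for $\mathcal L=L^\ell$.

Let $B\subseteq H^0(X,\omega_X\otimes L^d)$ be the span of the sections $\operatorname{Wr}(u_1,\dots,u_d)$ with $u_i\in H^0(X,L)$. As $L$ is very ample, $B$ has no base points. By Serre vanishing, for $\ell\gg0$ the multiplication map

$$B\otimes H^0(X,L^{d(\ell-1)})\to H^0(X,\omega_X\otimes L^{d\ell})$$

is surjective. Also for $\ell\gg0$, the map $\operatorname{Sym}^dH^0(X,L^{\ell-1})\to H^0(X,L^{d(\ell-1)})$ is surjective. In characteristic zero, its target is therefore spanned by the powers $t^d$ with $t\in H^0(X,L^{\ell-1})$. The identity

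$$\operatorname{Wr}(tu_1,\dots,tu_d)=t^d\operatorname{Wr}(u_1,\dots,u_d)$$

now shows that $w$ is surjective. $\blacksquare$

## 6. Sharpness of Theorem A

**Example 6.1 (the term $H$ is needed).** Let $R=k[[u,v]]/(u^3,uv)$. Then $V=R/(u)$, $\mathfrak t=(u^2,v)$, $H=(u)$ and $\mathfrak m^2H=0$. We claim that $u\in\operatorname{ca}^3(R)$, although $u\notin\mathfrak t$.

Let $M$ be the kernel of $\partial:F_1\to F_0$ in a minimal free resolution. Since $\mathfrak m=(u)\oplus(v)$, we have

$$M=(M\cap uF_1)\oplus(M\cap vF_1).$$

The second summand is killed by $u$. The first is a module over $k[u]/(u^2)$, hence a sum of copies of $k$ and $R/(u^2,v)$. On $R/(u^2,v)$, multiplication by $u$ factors through $R$, because $u\cdot(u^2,v)=0$. So $u$ kills $\operatorname{Ext}^1_R(M,-)$, which proves the claim.

**Example 6.2 (in dimension two, $\operatorname{ca}\ne\mathfrak c$ can occur with regular normalization).** Let $R=\mathbb C[[u,v,t]]/(u^3+v^2)$. Its normalization is regular, and $\mathfrak c(R)=(u,v)$.

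By [E1, Theorem 5.4], the cohomology annihilator of this double branched cover maps onto that of $R/(v)=\mathbb C[[u,t]]/(u^3)$. The latter is $(u^2)$ by Corollary 3.1. Hence $u\notin\operatorname{ca}(R)$.

**Example 6.3 (in dimension two, $\operatorname{ca}^{d+1}\ne\operatorname{ca}$ can occur for Cohen–Macaulay rings).** Grade $S=\mathbb C[[u,v]]$ by $\mathbb Z/21$, with $\deg u=1$ and $\deg v=8$. Let $R=S_0$, the cyclic quotient singularity $\frac1{21}(1,8)$.

Each $S_j$ is reflexive of rank one, with dual $S_{-j}$. So multiplication by $r\in R$ on $S_j$ factors through a free module exactly when $r\in S_jS_{-j}$.

Since $21/8$ has Hirzebruch–Jung continued fraction $[3,3,3]$, Wunram's classification [Wu] shows that the nonfree indecomposable special modules are $S_8,S_3,S_1$. By Iyama and Wemyss [IW], the dual of a syzygy of a maximal Cohen–Macaulay module is special. Thus every third syzygy is a sum of copies of $R,S_{-8},S_{-3},S_{-1}$.

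The monomial $r=u^5v^2\in R$ has divisors $v,u^3,u$, of degrees $8,3,1$. Hence $r\in\operatorname{ca}^4(R)$. It has no monomial divisor of degree $6$, so $r\notin S_6S_{-6}$. Since $S_6$ is reflexive, it is a second syzygy, and therefore $r\notin\operatorname{ca}^3(R)$.
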